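\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\D{\mathcal D}
\def\l{\lambda}
\def\ve{\varepsilon}

\title{Hunt's hypothesis for diffusion processes\\ under a H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study when the semipolar sets of a hypoelliptic diffusion are polar, a property known as Hunt's hypothesis (H). The answer depends on the set $S$ of points where the drift is not a linear combination of the diffusion fields and their first brackets. Semipolar sets outside $S$ are polar, while every subset of $S$ of positive volume contains a compact thin set which is not polar. For real analytic coefficients we obtain a necessary and sufficient condition: (H) holds if and only if $S$ has volume zero and no hypersurface is tangent to all the diffusion fields. We also determine which continuous L\'evy processes on Lie groups satisfy (H). In particular, (H) can fail even when the diffusion fields alone are bracket generating.
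\end{abstract}

\noindent{\small{\em Keywords}: Hunt's hypothesis, polar sets, semipolar sets, hypoellipticity, H\"ormander condition, control metric}

\tableofcontents

\section{Introduction}

Let $V_0,\dots,V_m$ be smooth vector fields on a connected manifold $M$ of dimension $d$. The object of this article is the solution of the Stratonovich equation
\begin{equation}\label{sde}
dX_t=\sum_{i=1}^m V_i(X_t)\circ dW^i_t+V_0(X_t)\,dt ,
\end{equation}
whose generator is $L=\frac12\sum_{i=1}^mV_i^2+V_0$. There are two classical notions of a small set for such a process. A polar set is never visited. A semipolar set is a countable union of thin sets, which the process cannot hit immediately from any starting point. Hunt's hypothesis (H) says that the two notions agree \cite{Hunt}. For Brownian motion this is the Kellogg--Evans theorem. For space-time Brownian motion it is false, because a time slice is crossed exactly once. Under duality assumptions, (H) is equivalent to the bounded maximum principle and to the regularity of bounded excessive functions \cite{BG,BG2}, so much of classical potential theory depends on it.

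Deciding which processes satisfy (H) is an old problem, surveyed in \cite{HS2}. Getoor conjectured that it holds for essentially all L\'evy processes, apart from those that contain a uniform motion. Kanda \cite{Kanda} and Forst \cite{Forst} proved it under a sector condition on the exponent, and Silverstein \cite{Sil} and Fitzsimmons \cite{Fitz} extended this to processes associated with sectorial forms. Hansen and Netuka \cite{HN} derived (H) from a triangle property of the Green function. Hu and Sun \cite{HS1} treated L\'evy processes with a degenerate Gaussian part. Their result contains the case of constant vector fields on $\R^d$, where (H) holds exactly when $V_0$ lies in the span of $V_1,\dots,V_m$.

For non-commuting fields less is known. If $V_1,\dots,V_m$ alone are bracket generating, the solutions of $Lu=0$ satisfy the strong maximum principle and Brelot's axioms \cite{Bony,HH}, as they do for an elliptic operator. Green functions and capacities were studied in \cite{CML} for drifts that are combinations of the diffusion fields. If $V_0$ is a combination with smooth coefficients of the $V_i$ and the $[V_i,V_j]$, an integration by parts gives the sector condition, and (H) follows from \cite{Sil,Fitz}. We know of no earlier result that decides (H) in the remaining cases, apart from those where the process crosses a smooth hypersurface in one direction only.

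We show that brackets of length two are the exact threshold. If the drift lies outside the span of the $V_i$ and the $[V_i,V_j]$ on a set of positive volume, (H) fails, however many longer brackets are available. Where the drift lies in this span, (H) holds, with no regularity assumption on the coefficients of the linear combination. For analytic fields we also treat the singular set, and obtain a complete answer under H\"ormander's condition. The same threshold plays a role in the work of Ben Arous and L\'eandre \cite{BAL} on the decay of the heat kernel on the diagonal.

Both directions use the anisotropic short-time scaling of the diffusion, in which $V_1,\dots,V_m$ have weight one and $V_0$ has weight two. To prove that a thin set is polar, we blow up the potential that counts its visits, in the charts of Nagel, Stein and Wainger \cite{NSW}. We conclude with a nearest-point argument, as in the classical proof of the Maria--Frostman maximum principle \cite{Landkof}. To construct thin sets that are not polar, we build a function which increases at unit speed along the process. In general no smooth function does this, but one can be defined on a Cantor set of positive volume. This step is in the spirit of Alberti's Lusin theorem for gradients \cite{Alberti} and of Balogh's surfaces with large characteristic set \cite{Balogh}. It uses partitions with small boundaries, as in \cite{Christ}.

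Section 2 contains the statements and some examples. Section 3 collects the facts on potentials that we need. The positive results are proved in Section 4 and the negative ones in Section 5. Section 6 combines them into the global criteria. The properties of the two control metrics used in the proofs are gathered in Section 7.

\section{Notations and results}

\subsection{Notations}

The process is defined up to its explosion time $\zeta$. Its semigroup is $P_t$ and its resolvent is $U^\l$. We fix a smooth positive measure $dx$ on $M$, and write $|B|$ for the volume of $B$. When we work in a coordinate ball, $dx$ is the Lebesgue measure there. Unless otherwise stated, the indices $i,j$ run from $1$ to $m$. We set
\[
\D(x)=\operatorname{span}\{V_i(x),\,[V_i,V_j](x)\},\qquad S=\{x\in M:\ V_0(x)\notin\D(x)\}.
\]

Let $T_B=\inf\{t\in(0,\zeta):X_t\in B\}$, with $\inf\emptyset=\infty$. A nearly Borel set $B$ is \emph{polar} if $\P_x(T_B<\infty)=0$ for every $x$, and \emph{thin} if $\P_x(T_B=0)=0$ for every $x$. A set is \emph{semipolar} if it is contained in a countable union of thin sets. We say that a Borel set $B\subset M$ \emph{satisfies} (H) if every compact thin subset of $B$ is polar.

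By Hunt's approximation theorem \cite[Chapter I, \S10]{BG}, a nearly Borel set is polar if all its compact subsets are. This has two consequences, used throughout. A countable union of sets satisfying (H) satisfies (H). And $M$ satisfies (H) if and only if every semipolar set is polar, in which case we say that \emph{{\rm (H)} holds}.

We consider the following assumptions:
\begin{itemize}
\item[{\bf A1}] The fields $V_0,V_1,\dots,V_m$ and their iterated brackets span $T_xM$ at every $x$.
\item[{\bf A2}] The manifold and the fields are real analytic.
\end{itemize}
Note that {\bf A1} is the weakest form of H\"ormander's condition, since the drift itself may be used to span. Submanifolds are smooth and embedded, and need not be closed. A nonempty hypersurface is called \emph{characteristic} if $V_1,\dots,V_m$ are tangent to it at each of its points.

\subsection{Local results}

\begin{theorem}\label{pos}
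Suppose {\bf A1}. The following sets satisfy {\rm (H)}:
\begin{enumerate}
\item[(1)] the set $M\setminus S$;
\item[(2)] any submanifold $N$ such that, at each point of $N$, at least one of $V_1,\dots,V_m$ is not tangent to $N$;
\item[(3)] any submanifold of codimension at least two to which $V_1,\dots,V_m$ are everywhere tangent.
\end{enumerate}
\end{theorem}

The result in the opposite direction does not require {\bf A1}.

\begin{theorem}\label{neg}
Every Borel subset of $S$ of positive volume contains a compact set which is thin and not polar.
\end{theorem}

\subsection{Global criteria}

Our main result is the following.

\begin{theorem}\label{main}
Suppose {\bf A1} and {\bf A2}. Then {\rm (H)} holds if and only if $|S|=0$ and there is no characteristic hypersurface.
\end{theorem}

If $V_1,\dots,V_m$ alone are bracket generating, there is no characteristic hypersurface, and the criterion reduces to $|S|=0$. Analyticity is not needed when $\D$ has constant rank.

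\begin{corollary}\label{rank}
Suppose {\bf A1}, and that $\dim\D(x)$ does not depend on $x$. Then {\rm (H)} holds if and only if $V_0(x)\in\D(x)$ for every $x$.
\end{corollary}

The continuous L\'evy processes on a Lie group are the solutions of \eqref{sde} with left invariant fields. For them Getoor's question has the following answer, with no bracket assumption.

\begin{corollary}\label{lie}
Let $V_0,\dots,V_m$ be left invariant fields on a connected Lie group, and let $\mathfrak h$ be the span of $V_1,\dots,V_m$. Then {\rm (H)} holds if and only if $V_0\in\mathfrak h+[\mathfrak h,\mathfrak h]$.
\end{corollary}

\subsection{Examples and comments}

\begin{example}\label{engel}
On $\R^3$ take $V_1=\partial_1$, $V_2=\partial_2+x_1\partial_3$ and $V_0=\partial_3$. This is Brownian motion on the Heisenberg group with a central drift, and (H) holds. On $\R^4$ take
\[
V_1=\partial_1,\qquad V_2=\partial_2+x_1\partial_3+x_1^2\partial_4,\qquad V_0=\partial_4 .
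\]
This is Brownian motion on the Engel group with a central drift. The fields $V_1,V_2$ are bracket generating, but $S=\R^4$, so (H) fails. By Lemma \ref{count} below, the bounded maximum principle fails too. There are a compact set $F$ and a bounded $\l$-excessive function $u$, with $(\l-L)u=0$ outside $F$, such that $u\le1/2$ on $F$ and $u>3/4$ at points arbitrarily close to $F$.
\end{example}

\begin{remark}
If $V_1,\dots,V_m$ are bracket generating, every hypersurface satisfies (H). Indeed, let $\varphi$ be a local defining function and $\varphi(y)=0$. Take a shortest word with $V_{i_1}\cdots V_{i_k}\varphi(y)\neq0$, and put $\psi=V_{i_2}\cdots V_{i_k}\varphi$. Then $y$ belongs to $\{\psi=0,\ V_{i_1}\psi\ne0\}$. There are countably many such sets, and Theorem \ref{pos}(2) applies to each. So a thin non-polar set of the Engel diffusion cannot be covered by countably many smooth hypersurfaces.
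\end{remark}

\begin{example}
On $\R^3$ take $V_1=\partial_1$, $V_2=\partial_2+x_1^2\partial_3$ and $V_0=\partial_3$. Then $S=\{x_1=0\}$, and (H) holds by Theorem \ref{main}. The sector condition in $L^2(dx)$ fails here. Under the dilation $(\ve x_1,\ve x_2,\ve^3x_3)$, the symmetric part of $L$ scales like $\ve^{-2}$ and the antisymmetric part like $\ve^{-3}$.
\end{example}

\begin{example}
The second condition of Theorem \ref{main} cannot be dropped. On $\R^2$ take $V_1=\partial_1$, $V_2=x_2\partial_2$ and $V_0=\partial_2$. Then $S=\{x_2=0\}$ has volume zero, but this line is characteristic.
\end{example}

\begin{remark}
For fields that are only smooth, our results do not decide every case. They leave open the situation where $S$ has volume zero but is not covered by countably many of the submanifolds in Theorem \ref{pos}, and there is no characteristic hypersurface. Processes with jumps are not considered.
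\end{remark}

\section{Potentials of thin sets}

\subsection{Hypoellipticity}

An operator $P=\frac12\sum Z_i^2+Z_0+c$ with smooth coefficients, on an open set $O\subset\R^d$, is called a \emph{H\"ormander operator} if $Z_0,\dots,Z_m$ satisfy {\bf A1}. Its formal adjoint is again a H\"ormander operator. We use H\"ormander's theorem \cite{Hor} together with the uniformity of its estimates with respect to the coefficients, for which see \cite[Appendix B]{CHT}.

\begin{theorem}\label{hor}
A H\"ormander operator is hypoelliptic. Let $P_n$ and $P$ be H\"ormander operators on $O$ such that the fields and the zero order term of $P_n$ converge in $C^\infty(O)$ to those of $P$. If $P_nv_n=0$ and $(v_n)$ is bounded in $L^1_{loc}(O)$, then $(v_n)$ is bounded in $C^\infty(O)$.
\end{theorem}

\begin{lemma}\label{green}
Suppose {\bf A1}. Let $\kappa>0$, $y\in M$, and let $g$ be a finite measure such that $\int(\kappa-L)\psi\,dg=\kappa\psi(y)$ for all $\psi\in C_c^\infty(M)$. Then $g$ has a smooth density outside $y$, and $g(\{y\})=0$. In particular, $U^\l(y,\cdot)$ is absolutely continuous for every $\l>0$.
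\end{lemma}

\begin{proof}
Smoothness follows from Theorem \ref{hor}. In coordinates centered at $y$, write $L=\frac12a:D^2+b\cdot\nabla$. If $a(0)\ne0$, use the test function $\psi_\ve=\ve^2\psi(\cdot/\ve)$, where $a(0):D^2\psi(0)\neq0$. If $a(0)=0$, then $a(x)=O(|x|^2)$, and $b(0)=V_0(0)\ne0$ by {\bf A1}. In that case use $\psi_\ve=\ve\psi(\cdot/\ve)$, where $b(0)\cdot\nabla\psi(0)\ne0$. In both cases $\psi_\ve\to0$ uniformly, and $L\psi_\ve$ converges boundedly to a nonzero multiple of $1_{\{0\}}$. Hence $g(\{y\})=0$. By It\^o's formula, the lemma applies to $g=\l U^\l(y,\cdot)$ with $\kappa=\l$.
\end{proof}

The next lemma does not use {\bf A1}.

\begin{lemma}\label{distr}
Let $\l>0$. For every bounded Borel function $v$,
\[
t^{-1}(v-e^{-\l t}P_tv)\longrightarrow(\l-L)v\qquad\text{in the sense of distributions, as }t\to0 .
\]
Consequently, $(\l-L)U^\l f=f$ for bounded continuous $f$, and a compact set $K$ with $U^\l1_K\equiv0$ has volume zero.
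\end{lemma}

\begin{proof}
Let $\psi$ be a test function supported in a coordinate ball. Cut off the fields and $v$ outside a neighborhood of its support. The probability of leaving this neighborhood before time $t$ is $o(t)$, so $P_tv$ changes by $o(t)$, uniformly on the support of $\psi$. For compactly supported smooth fields on $\R^d$ we have $t^{-1}(P_t^*\psi-\psi)\to L^*\psi$ in $L^1$. This proves the first claim.

The second claim follows from $U^\l f-e^{-\l t}P_tU^\l f=\int_0^te^{-\l s}P_sf\,ds$. For the third, apply the second to continuous functions decreasing to $1_K$.
\end{proof}

\subsection{Counting the visits}

From here to the end of Section 4 we suppose {\bf A1}. A compact set $F$ is called \emph{sparse} if it lies in a coordinate ball and, for some $\l>0$,
\begin{equation}\label{sparse}
\sup_{y\in F}\E_y\big[e^{-\l T_F}\big]\le\tfrac13 .
\end{equation}
If $F$ is compact and thin, then $\E_y[e^{-\l T_F}]\to0$ as $\l\to\infty$ for every $y$. So $F$ is a countable union of Borel sets all of whose compact subsets are sparse. Therefore, \emph{a Borel set satisfies {\rm (H)} as soon as its sparse subsets are polar}.

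Fix a sparse set $F$ and $\l$ as in \eqref{sparse}. For Borel $B\subset F$, define
\[
u_B(x)=\E_x\Big[\sum_{0<t<\zeta}e^{-\l t}1_B(X_t)\Big].
\]

\begin{lemma}\label{count}
Let $K\subset F$ be compact.
\begin{enumerate}
\item[(1)] The function $u_B$ is $\l$-excessive. It is at most $3/2$ on $M$ and at most $1/2$ on $F$. Moreover $|F|=0$.
\item[(2)] The distribution $\mu_K=(\l-L)u_K$ is a non-negative measure carried by $K$, and $\mu_K\le\mu_F$. The function $u_K$ is smooth on $M\setminus K$.
\item[(3)] $V_iu_F\in L^2_{loc}$ for $i=1,\dots,m$.
\item[(4)] If $K$ is not polar, there are points $x_n\notin K$, converging to a point of $K$, such that $\liminf_n u_K(x_n)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T^1=T_F$, and let $T^{k+1}$ be the first visit to $F$ after $T^k$. By \eqref{sparse} and the strong Markov property, $\E_x[e^{-\l T^k}]$ is at most $3^{1-k}$ for every $x$, and at most $3^{-k}$ for $x\in F$. So $T^k\to\infty$, these times are all the visits to $F$, and the two bounds follow. The function $e^{-\l t}P_tu_B$ counts only the visits after time $t$, so it increases to $u_B$ as $t\downarrow0$. The process spends no time in $F$, so $|F|=0$ by Lemma \ref{distr}.

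(2) Both $u_K$ and $u_F-u_K=u_{F\setminus K}$ are $\l$-excessive. Lemma \ref{distr} then gives $0\le\mu_K\le\mu_F$. Locally uniformly outside $K$,
\[
0\le u_K-e^{-\l t}P_tu_K\le\tfrac32\,\P_\cdot(T_K\le t)=o(t).
\]
So $\mu_K$ vanishes there, and $u_K$ agrees almost everywhere on $M\setminus K$ with a smooth function. The agreement holds everywhere, because $u_K=\lim_n nU^{\l+n}u_K$ pointwise and the resolvent is absolutely continuous.

(3) Let $v\ge0$ be smooth with $Lv\le\l v$, and put $w=e^{-v/2}$. Then
\[
L(w^2)=e^{-v}\Big(\tfrac12\sum_i(V_iv)^2-Lv\Big)\ge2\sum_i(V_iw)^2-\l .
\]
For every test function $\psi\ge0$ it follows that
\begin{equation}\label{cacc}
2\sum_i\int\psi\,(V_iw)^2dx\le\int\big(|L^*\psi|+\l\psi\big)dx .
\end{equation}
This bound is preserved under almost everywhere limits of $v$. By Lemma \ref{distr} and hypoellipticity, it holds for $v=U^\l f$ with $f\ge0$ smooth and bounded. By absolute continuity of the resolvent, it extends to bounded Borel $f\ge0$. Finally, $u_F$ is the limit of $v_n=nU^{\l+n}u_F=U^\l\big(n(u_F-v_n)\big)$, and $v_n\le u_F$. So \eqref{cacc} holds for $w=e^{-u_F/2}$. Since $u_F$ is bounded, the chain rule gives (3).

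(4) Write $T=T_K$. Since $K$ is thin and not polar, there are $x'$ and $t>0$ with $\P_{x'}(t<T<\infty)>0$. By the Markov property at time $t$, there is $x\notin K$ with $\P_x(T<\infty)>0$. Let $\tau_n$ be the hitting time of the closed $1/n$-neighborhood of $K$ in the coordinate ball, for $n$ large. Under $\P_x$ we have $\tau_n\uparrow T$, and $\tau_n<T$ whenever $\tau_n<\infty$. On $\{T<\infty\}$, martingale convergence gives
\[
e^{-\l\tau_n}u_K(X_{\tau_n})\ge\E_x\big[e^{-\l T}\,\big|\,\mathcal F_{\tau_n}\big]\longrightarrow e^{-\l T}.
\]
Take $x_n=X_{\tau_n}$ along one such trajectory.
\end{proof}

\section{Polarity of thin sets}

We keep the sparse set $F$ of Section 3. We use the control metric $\rho$, its balls $B(y,r)$ and the charts $\Phi_{y,r}:\B\to B(y,r)$ of Section \ref{nsw}. Here $\B_a$ is the Euclidean ball of radius $a$ centered at $0$, and $\B=\B_1$. Constants are uniform over $y\in F$ and small $r$.

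\subsection{Rescaling}

For compact $K\subset F$, define the normalized mass
\[
\Theta_K(y,r)=\frac{r^2\mu_K(B(y,r))}{|B(y,r)|}.
\]
Let $V_i^{y,r}$ and $V_0^{y,r}$ be the pull-backs of $rV_i$ and $r^2V_0$ by $\Phi=\Phi_{y,r}$, and let $L^{y,r}$ be the associated generator. Put $u^{y,r}=u_K\circ\Phi$ and
\[
\mu^{y,r}=(\l r^2-L^{y,r})u^{y,r}=r^2\,|\det D\Phi|^{-1}\,(\Phi^{-1})_*\mu_K .
\]
By (S1)--(S3) and (S5), there is $c_0>0$ such that
\begin{equation}\label{mass}
\mu^{y,r}(\B)\le C\,\Theta_K(y,r),\qquad \Theta_K(y,c_0r)\le C\mu^{y,r}(\overline\B_{1/2}).
\end{equation}
Test the definition of $\mu^{y,r}$ against a fixed cut-off function. Since $0\le u^{y,r}\le3/2$ and the coefficients of $L^{y,r}$ are bounded in $C^\infty$, we find $\mu^{y,r}(\overline\B_{1/2})\le C$. Hence
\begin{equation}\label{upper}
\Theta_K(y,r)\le C .
\end{equation}

Let $y_n\in F$ and $r_n\to0$, and write $n$ instead of $(y_n,r_n)$ as an index. Along a subsequence, the fields $V_0^n,\dots,V_m^n$ converge in $C^\infty(\B)$ to fields $\hat V_0,\dots,\hat V_m$, and $u^n$ converges weakly-$*$ in $L^\infty(\B)$ to a function $\hat u$ with values in $[0,3/2]$. Then $\mu^n$ converges vaguely to the measure
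\[
\hat\mu=-\hat L\hat u,\qquad \hat L=\tfrac12\sum_i\hat V_i^2+\hat V_0 .
\]
We call such a limit a \emph{blow-up}. By (S4), all the operators $\hat L$ obtained in this way belong to one compact family of H\"ormander operators. So Theorem \ref{hor} gives a constant $C_1$, independent of the blow-up, such that
\begin{equation}\label{grad}
\hat\mu=0\quad\Longrightarrow\quad \hat u\in C^\infty(\B)\ \text{ and }\ |\nabla\hat u|\le C_1\text{ on }\B_{1/2}.
\end{equation}

\subsection{Sets of vanishing density}

\begin{lemma}\label{lsc}
For a blow-up with $\hat\mu=0$, we have $\hat u(0)\le1/2$.
\end{lemma}

\begin{proof}
Fix $\ve>0$ and put $\kappa_n=1/(\ve r_n^2)$. Let $g_n$ be the measure on $\B$ obtained by pulling back the sub-probability $\kappa_nU^{\l+\kappa_n}(y_n,\cdot)$ by $\Phi_n$. Since $u_K$ is non-negative and $\l$-excessive,
\[
\tfrac12\ge u_K(y_n)\ge\int u^n\,dg_n .
\]
For $\psi\in C_c^\infty(\B)$ we have $\int(1+\ve\l r_n^2-\ve L^n)\psi\,dg_n=\psi(0)$. Along a subsequence, $g_n$ converges vaguely to a sub-probability $g$ such that
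\begin{equation}\label{g}
\int(\psi-\ve\hat L\psi)\,dg=\psi(0).
\end{equation}
By Theorem \ref{hor}, the densities of $g_n$ converge locally uniformly on $\B\setminus\{0\}$. By Lemma \ref{green}, $g(\{0\})=0$.

Let $\chi\in C_c^\infty(\B)$, with $0\le\chi\le1$ and $\chi(0)=1$. For continuous $\eta$ with values in $[0,1]$ and vanishing near $0$, the weak-$*$ convergence of $u^n$ gives $\frac12\ge\int\eta\chi\hat u\,dg$. Let $\eta$ increase to $1$ outside $0$, and use \eqref{g} with $\psi=\chi\hat u$. We get
\[
\tfrac12\ge\int\chi\hat u\,dg\ge\hat u(0)-\ve\|\hat L(\chi\hat u)\|_\infty .
\]
It remains to let $\ve\to0$.
\end{proof}

\begin{lemma}\label{unif}
If $\sup_{y\in K}\Theta_K(y,r)\to0$ as $r\to0$, then $K$ is polar.
\end{lemma}

\begin{proof}
Suppose not, and take $x_n$ as in Lemma \ref{count}(4). Let $y_n$ be a point of $K$ nearest to $x_n$ for $\rho$, and let $\delta_n=\rho(x_n,y_n)$. Then $\delta_n>0$ and $\delta_n\to0$. Fix a large constant $A$, and blow up along $(y_n,r_n)$ with $r_n=A\delta_n$. By \eqref{mass}, $\hat\mu=0$.

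By (S5), $z_n=\Phi_n^{-1}(x_n)$ satisfies $|z_n|\le C/A$, and we may assume that $z_n\to z$. The ball $B(x_n,\delta_n)$ does not meet $K$. So, by (S6), $u^n$ is a smooth solution of $(\l r_n^2-L^n)u^n=0$ in a Euclidean ball around $z_n$ whose radius does not depend on $n$. Theorem \ref{hor} gives $u^n(z_n)\to\hat u(z)$, and therefore $\hat u(z)\ge1$. By \eqref{grad}, $\hat u(0)\ge1-CC_1/A$. For large $A$ this contradicts Lemma \ref{lsc}.
\end{proof}

\begin{proposition}\label{zero}
If $\Theta_F(y,r)\to0$ as $r\to0$ for $\mu_F$-almost every $y$, then $F$ is polar.
\end{proposition}

\begin{proof}
Apply Egorov's theorem along $r=2^{-k}$, and use the doubling property (S1) for the other radii. We obtain compact sets $K_1,K_2,\ldots\subset F$, on each of which the convergence is uniform, such that $F'=F\setminus\bigcup_lK_l$ is $\mu_F$-negligible. Since $\mu_{K_l}\le\mu_F$, each $K_l$ is polar by Lemma \ref{unif}.

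If $K\subset F'$ is compact, then $\mu_K$ is carried by $K$ and dominated by $\mu_F$, so $\mu_K=0$. Lemma \ref{unif} shows that $K$ is polar. Hence $F'$ is polar as well.
\end{proof}

\subsection{Blow-up at a typical point}

From now on $K=F$. At a typical point, the second order part of the equation disappears in the limit.

\begin{proposition}\label{typ}
For $\mu_F$-almost every $y$, every blow-up with $y_n=y$ satisfies
\begin{equation}\label{first}
\hat V_1\hat u=\dots=\hat V_m\hat u=0,\qquad \hat\mu=-\hat V_0\hat u .
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=\sum_i(V_iu_F)^2dx$. By Lemma \ref{count}, $\nu$ is locally finite and $\nu(F)=0$. For $\ve>0$ put
\[
F_\ve=\Big\{y\in F:\ \limsup_{r\to0}\frac{r^2\nu(B(y,r))}{|B(y,r)|}>\ve\Big\}.
\]
Fix $\delta>0$. The Vitali covering lemma gives disjoint balls $B_k=B(y_k,r_k)$, with $y_k\in F_\ve$, $r_k<\delta$ and $r_k^2\nu(B_k)>\ve|B_k|$, such that the balls $B(y_k,5r_k)$ cover $F_\ve$. By \eqref{upper} and (S1),
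\[
\mu_F(F_\ve)\le C\sum_k\frac{|B_k|}{r_k^2}\le\frac C\ve\,\nu\big(\{\rho(\cdot,F)<\delta\}\big).
\]
The right hand side tends to $0$ with $\delta$, so $\mu_F(F_\ve)=0$. For $y\in F$ outside all the sets $F_\ve$, (S2) and (S3) give
\[
\|V_i^{y,r}u^{y,r}\|_{L^2(\B)}^2\le C\,\frac{r^2\nu(B(y,r))}{|B(y,r)|}\longrightarrow0 .
\]
Thus $\hat V_i\hat u=0$, and the formula for $\hat\mu$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
In each case it is enough to prove that the sparse subsets are polar, and we may first split the set into countably many pieces. In cases (1) and (2) we show that $\hat\mu=0$ for every blow-up at a fixed point $y\in F$ that satisfies \eqref{first}. By the second inequality in \eqref{mass}, this gives $\Theta_F(y,r)\to0$ for $\mu_F$-almost every $y$, and Proposition \ref{zero} applies.

\smallskip\noindent
CASE 1. Choose some of the fields $V_i,[V_i,V_j]$, possibly none. On the open set where they are independent, let $Z$ be the component of $V_0$ orthogonal to their span, for some Riemannian metric. Then
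\[
Z=V_0-\sum_ic_iV_i-\sum_{i,j}c_{ij}[V_i,V_j]
\]
with smooth coefficients. The set $M\setminus S$ is the union of the zero sets of these finitely many fields $Z$. So we may assume that $Z=0$ on $F$.

By (S7), the pull-back $Z^n$ of $r_n^2Z$ converges in $C^\infty(\B)$ to
\[
\hat Z=\hat V_0-\sum_{i,j}c_{ij}(y)[\hat V_i,\hat V_j].
\]
By \eqref{first}, $\hat\mu=-\hat Z\hat u$. Moreover $|Z^n|^2\mu^n=0$, so $\hat\mu$ is carried by $\{\hat Z=0\}$.

Let $\chi\in C_c^\infty(-1,1)$ be equal to $1$ near $0$, and put $\chi_\ve=\chi(|\hat Z|^2/\ve^2)$. For $\psi\in C_c^\infty(\B)$,
\[
\int\psi\,d\hat\mu=\int\psi\chi_\ve\,d\hat\mu=\int\hat u\,\big(\chi_\ve\,\hat Z\psi+\chi_\ve\psi\operatorname{div}\hat Z+\psi\,\hat Z\chi_\ve\big)\,dz .
\]
As $\ve\to0$, $\chi_\ve$ tends to the indicator function of $\{\hat Z=0\}$. On this set $\hat Z\psi=0$, and $\operatorname{div}\hat Z=0$ almost everywhere. Also $|\hat Z\chi_\ve|\le C1_{\{0<|\hat Z|<\ve\}}$ on the support of $\psi$. By dominated convergence the right hand side tends to $0$. Hence $\hat\mu=0$.

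\smallskip\noindent
CASE 2. We may assume that there are a smooth function $\varphi$ and an index $i\ge1$ such that $\varphi=0$ and $V_i\varphi\ne0$ on $F$. Put $c=V_i\varphi(y)$. By (S7), along a subsequence, $\varphi^n=r_n^{-1}\varphi\circ\Phi_n$ converges in $C^\infty(\B)$ to a function $\hat\varphi$ with $\hat V_i\hat\varphi\equiv c$. Since $\varphi^n\mu^n=0$, we have $\hat\varphi\hat\mu=0$. Applying $\hat V_i^k$ to this identity gives
\begin{equation}\label{desc}
\hat\varphi\,\hat V_i^k\hat\mu+kc\,\hat V_i^{k-1}\hat\mu=0,\qquad k\ge1 .
\end{equation}
On the other hand, \eqref{first} implies $\hat V_i^k\hat\mu=-\big((\operatorname{ad}\hat V_i)^k\hat V_0\big)\hat u$. This vanishes for large $k$, by (S8). Descending induction in \eqref{desc} gives $\hat\mu=0$.

\smallskip\noindent
CASE 3. Near $F$ we may write the submanifold as $\{\varphi=0\}$, where $\varphi$ is a submersion into $\R^q$ and $q\ge2$. Tangency gives $|V_i\varphi|\le C|\varphi|$. Along a curve as in \eqref{curve}, with parameter $r$, we therefore have $|\frac d{dt}\varphi|\le Cr|\varphi|+Cr^2$. So $B(y,r)\subset\{|\varphi|\le Cr^2\}$ for $y\in F$. Take a maximal family of disjoint balls $B(y_k,r)$ centered on $F$. By \eqref{upper} and (S1),
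\[
\mu_F(F)\le\sum_k\mu_F(B(y_k,2r))\le Cr^{-2}\sum_k|B(y_k,r)|\le Cr^{2q-2}.
\]
Thus $\mu_F=0$, and Proposition \ref{zero} applies.
\end{proof}

\section{Thin sets that are not polar}

\subsection{A clock on a set of positive volume}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $E\subset S$ be a Borel set with $|E|>0$. We construct a compact set $K\subset E$ and a function $f$ on $K$ such that $f(X_t)$ increases at unit speed while $X_t\in K$. A level set of $f$ will have the required properties.

\smallskip\noindent
STEP 1 (A differential form). After reducing $E$, we may assume the following. The set $E$ lies in a coordinate ball $\Omega$. A fixed subfamily of the fields $V_i,[V_i,V_j]$ spans $\D(x)$ for every $x\in E$. This subfamily, together with $V_0$, is linearly independent on a neighborhood of $\overline\Omega$.

Choose a smooth one-form $\omega$ which annihilates the subfamily and satisfies $\omega(V_0)=1$. The functions $\omega(V_i)$ and $\omega([V_i,V_j])$ vanish on $E$, so their gradients vanish at the density points of $E$. Replace $E$ by a compact set of density points, of positive volume. Recall that $d\omega(V_j,V_i)=V_j(\omega(V_i))-V_i(\omega(V_j))-\omega([V_j,V_i])$. We obtain
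\begin{equation}\label{omega}
\omega(V_i)=V_j(\omega(V_i))=d\omega(V_j,V_i)=0,\qquad\omega(V_0)=1\qquad\text{on }E .
\end{equation}

Let $\tau(x,y)$ be the integral of $\omega$ along the straight segment from $x$ to $y$. Let $\rho_*$ be the metric of Section \ref{two}, defined after cutting off the fields away from $E$. If $x,y,z\in E$ have mutual $\rho_*$-distances at most $r$, with $r$ small, then
\begin{equation}\label{cocycle}
|\tau(x,y)+\tau(y,z)-\tau(x,z)|\le Cr^3 .
\end{equation}
Indeed, by Lemma \ref{box}, each of the vectors $y-x$ and $z-x$ has the form $\sum a_iV_i(x)+O(r^2)$ with $|a_i|\le Cr$. By Stokes' formula, the expression in \eqref{cocycle} equals $\frac12d\omega_x(y-x,z-x)+O(r^3)$. This is $O(r^3)$ by \eqref{omega}.

\smallskip\noindent
STEP 2 (The set $K$). For large $k$ put $r_k=2^{-k}$ and $\ell_k=k^{-2}r_k$. Let $z_1,\dots,z_N$ be a maximal $r_k$-separated subset of $E$ for $\rho_*$. For each $p$, the ball $B_*(z_p,2r_k)$ contains $k^2$ disjoint shells
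\[
\{R\le\rho_*(z_p,\cdot)<R+\ell_k\},\qquad R=r_k,\ r_k+\ell_k,\ \dots,\ 2r_k-\ell_k .
\]
Choose one of least volume, and call its inner radius $R_p$. The balls $B_*(z_p,r_k/2)$ are disjoint and lie in a fixed bounded set. By the doubling property in Lemma \ref{box}, the chosen shells have total volume at most $Ck^{-2}$. So, if $k_0$ is large, there is a compact set $K\subset E$ with $|K|>0$ which avoids the chosen shells for all $k\ge k_0$.

For $x\in K$, let $\pi_k(x)$ be the first $z_p$ such that $\rho_*(z_p,x)<R_p$. It exists by maximality. Two points of $K$ at distance less than $\ell_k$ belong to exactly the same balls $B_*(z_p,R_p)$, since neither lies in a chosen shell. Thus, for $x,y\in K$ and $k\ge k_0$,
\begin{equation}\label{cluster}
\rho_*(x,\pi_k(x))<2r_k,\qquad\text{and}\qquad\rho_*(x,y)<\ell_k\ \Longrightarrow\ \pi_k(x)=\pi_k(y).
\end{equation}

\smallskip\noindent
STEP 3 (The function $f$). Define
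\[
f(x)=\sum_{k\ge k_0}\tau\big(\pi_k(x),\pi_{k+1}(x)\big),\qquad x\in K .
\]
The general term is $O(r_k)$, so the series converges. By \eqref{cocycle}, this term equals $\tau(\pi_k(x),x)-\tau(\pi_{k+1}(x),x)+O(r_k^3)$. The sum over $k\ge n$ is therefore $\tau(\pi_n(x),x)+O(r_n^3)$.

Let $x,y\in K$ satisfy $\ell_{n+1}\le\rho_*(x,y)<\ell_n$, with $n\ge k_0$. By \eqref{cluster}, $\pi_k(x)=\pi_k(y)$ for $k_0\le k\le n$. Writing $z=\pi_n(x)$ and using \eqref{cocycle} once more,
\[
f(y)-f(x)=\tau(z,y)-\tau(z,x)+O(r_n^3)=\tau(x,y)+O(r_n^3).
\]
Since $r_n^3\le C\ell_{n+1}^{5/2}$, we conclude that
\begin{equation}\label{whitney}
|f(y)-f(x)-\tau(x,y)|\le C\rho_*(x,y)^{5/2}
\end{equation}
for all sufficiently close $x,y\in K$. In particular, $f$ is continuous.

\smallskip\noindent
STEP 4 (Along the trajectories). Fix $\alpha\in(2/5,1/2)$. Write $W^i_{st}=W^i_t-W^i_s$ and $\mathbb W^{ji}_{st}=\int_s^tW^j_{su}\circ dW^i_u$. We use the pathwise second order expansion of a Stratonovich equation \cite[Chapters 8 and 9]{FH}. For any starting point and any smooth function $G$, almost surely,
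\begin{equation}\label{davie}
G(X_t)-G(X_s)=\sum_iV_iG\,W^i_{st}+\sum_{i,j}V_jV_iG\,\mathbb W^{ji}_{st}+V_0G\,(t-s)+O(|t-s|^{3\alpha}).
\end{equation}
Here the coefficients are evaluated at $X_s$. The estimate is uniform over $s<t$ in any compact subinterval of $[0,\zeta)$, and so are $W^i_{st}=O(|t-s|^\alpha)$ and $\mathbb W^{ji}_{st}=O(|t-s|^{2\alpha})$.

Apply \eqref{davie} to the coordinate functions of $\Omega$, and suppose that $X_s\in E$ and that $t-s$ is small. First, Lemma \ref{box} gives
\begin{equation}\label{holder}
\rho_*(X_s,X_t)=O(|t-s|^\alpha).
\end{equation}
Next, by Taylor's formula and the identity $W^i_{st}W^j_{st}=\mathbb W^{ij}_{st}+\mathbb W^{ji}_{st}$, the expansion \eqref{davie} holds simultaneously for all $G$ in a bounded subset of $C^3(\Omega)$. We may therefore take $G=\tau(x,\cdot)$ with $x=X_s$. At the point $x$, the differential of this function is $\omega_x$, and its Hessian is the symmetric part of $D\omega(x)$. So, by \eqref{omega},
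\[
V_iG(x)=0,\qquad V_0G(x)=1,\qquad V_jV_iG(x)=V_j(\omega(V_i))(x)-\tfrac12d\omega_x(V_j,V_i)=0 .
\]
Thus $\tau(X_s,X_t)=t-s+O(|t-s|^{3\alpha})$.

Combine this with \eqref{whitney} and \eqref{holder}, and note that $5\alpha/2>1$. Almost surely, for every $T<\zeta$ there is $\delta>0$ such that
\begin{equation}\label{clock}
\tfrac12(t-s)\le f(X_t)-f(X_s)\le2(t-s)
\end{equation}
whenever $0\le s<t\le T$, $t-s<\delta$ and $X_s,X_t\in K$.

\smallskip\noindent
STEP 5 (Level sets). For $c\in\R$, the set $F_c=\{x\in K:f(x)=c\}$ is compact. From a point outside $F_c$, its hitting time is positive by continuity. From a point of $F_c$, it is positive by \eqref{clock} with $s=0$. So every $F_c$ is thin.

Since $|K|>0$, Lemma \ref{distr} gives a point $x$ with $U^1 1_K(x)>0$. With positive $\P_x$-probability, the set $I=\{0<t<\zeta:X_t\in K\}$ has positive length. By \eqref{clock}, the map $t\mapsto f(X_t)$ is locally bi-Lipschitz on $I$, so its image has positive length as well. Fubini's theorem gives
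\[
\int_\R\P_x(T_{F_c}<\infty)\,dc>0 .
\]
Hence some $F_c$ is not polar.
\end{proof}

\subsection{Characteristic hypersurfaces}

The second obstruction to (H) is elementary.

\begin{lemma}\label{wall}
Suppose {\bf A1}. A characteristic hypersurface $N$ contains a compact set which is thin and not polar.
\end{lemma}

\begin{proof}
By {\bf A1}, the field $V_0$ is transversal to $N$ at some point $y$. On a small neighborhood $O$ of $y$, write $N=\{\varphi=0\}$ with $V_0\varphi\ge1$. Tangency gives $V_i\varphi=a_i\varphi$ with $a_i$ smooth. Until the process leaves $O$,
\[
\varphi(X_t)=\mathcal E_t\Big(\varphi(X_0)+\int_0^t\mathcal E_s^{-1}V_0\varphi(X_s)\,ds\Big),\qquad \mathcal E_t=\exp\Big(\sum_i\int_0^ta_i(X_s)\circ dW^i_s\Big).
\]
Let $O'\Subset O$ be a neighborhood of $y$, and put $F=N\cap\overline{O'}$. From a point of $F$, the process does not return to $N$ before leaving $O$. So $F$ is thin.

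There is $t_0>0$ such that, from any $x$ close to $y$, with probability at least $1/2$ we have $X_t\in O'$ and $\mathcal E_t\le2$ on $[0,t_0]$. If $-t_0/2<\varphi(x)<0$, the process hits $F$ on this event.
\end{proof}

\section{Proof of the global criteria}

We use the following fact. A proper analytic subset of a connected analytic manifold is covered by countably many connected analytic hypersurfaces. Indeed, it is locally contained in the zero set of a nonzero analytic function $g$. Each zero of $g$ has finite order, so it belongs to one of the sets $\{\partial^\beta g=0,\ \nabla\partial^\beta g\ne0\}$.

\begin{proof}[Proof of Theorem \ref{main}]
The two conditions are necessary, by Theorem \ref{neg} and Lemma \ref{wall}. Suppose now that they hold.

We claim that every connected analytic submanifold $N$ of positive codimension satisfies (H). We argue by induction on $\dim N$. Let $N'$ be the analytic subset of $N$ where $V_1,\dots,V_m$ are all tangent to $N$. If $N'=N$, then $N$ has codimension at least two, because there is no characteristic hypersurface. So Theorem \ref{pos}(3) applies. Otherwise, $N\setminus N'$ satisfies (H) by Theorem \ref{pos}(2). The set $N'$ is then empty if $\dim N=0$, and in general it is covered by countably many analytic submanifolds of dimension $\dim N-1$. This proves the claim.

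Let $k$ be the maximal dimension of $\D(x)$. The set $\Sigma=\{x:\dim\D(x)<k\}$ is a proper analytic subset of $M$, so it satisfies (H) by the claim. On the open set $M\setminus\Sigma$ the rank of $\D$ is constant, and therefore $S\setminus\Sigma$ is open. Since $|S|=0$, it is empty. Hence $M=(M\setminus S)\cup\Sigma$, and Theorem \ref{pos}(1) concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
The set $S$ is open, so it is either empty or of positive volume. Apply Theorem \ref{pos}(1) or Theorem \ref{neg} accordingly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
If $V_0\notin\mathfrak h+[\mathfrak h,\mathfrak h]$, then $S$ is the whole group, and (H) fails by Theorem \ref{neg}.

Otherwise, let $G_0$ be the connected Lie subgroup whose Lie algebra is generated by the fields. We may assume that it is not trivial. The process started at $x$ is $xg_t$, where $g_t$ solves \eqref{sde} on $G_0$. On the manifold $xG_0$, assumption {\bf A1} holds and $S$ is empty. If $F$ is compact and thin, then $F\cap xG_0$ is closed and thin in this manifold. By Theorem \ref{pos}(1) it is polar, so $\P_x(T_F<\infty)=0$.
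\end{proof}

\section{Control metrics}

\subsection{The metric of the operator}\label{nsw}

Suppose {\bf A1}, and let $F$ be a compact subset of a coordinate ball $\Omega$. Give weight $1$ to $V_1,\dots,V_m$ and weight $2$ to $V_0$, and let weights add under brackets. List as $Y_1,\dots,Y_J$, with weights $w_1,\dots,w_J$, all the fields and iterated brackets of weight at most $s$. Here $s\ge2$ is so large that they span at every point of $\overline\Omega$.

Let $\rho(x,y)$ be the infimum of the $r>0$ for which there is an absolutely continuous curve $\gamma:[0,1]\to\Omega$ from $x$ to $y$ with
\begin{equation}\label{curve}
\gamma'(t)=\sum_{l=1}^Ja_l(t)\,r^{w_l}\,Y_l(\gamma(t)),\qquad\sum_l a_l(t)^2<1 .
\end{equation}
Then $\rho$ is a metric inducing the usual topology. The following theorem is due to Nagel, Stein and Wainger \cite{NSW}. For this formulation see \cite[Section 7.1]{SS}.

\begin{theorem}
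There are $r_0>0$ and smooth embeddings $\Phi_{y,r}:\B\to\Omega$, for $y\in F$ and $0<r\le r_0$, with the following properties. All constants are independent of $y$ and $r$.
\begin{itemize}
\item[{\rm(S1)}] $|B(y,2r)|\le C|B(y,r)|$.
\item[{\rm(S2)}] $\Phi_{y,r}(0)=y$ and $\Phi_{y,r}(\B)\subset B(y,r)$.
\item[{\rm(S3)}] $C^{-1}|B(y,r)|\le|\det D\Phi_{y,r}|\le C|B(y,r)|$ on $\B$.
\item[{\rm(S4)}] The pull-backs $Y_l^{y,r}$ of $r^{w_l}Y_l$ are bounded in $C^k(\B)$ for every $k$. At each point of $\B$, some $d$ of them have determinant at least $C^{-1}$ in absolute value.
\end{itemize}
\end{theorem}

We record four consequences.
\begin{itemize}
\item[(S5)] \emph{If $\theta$ is small and $\rho(y,x)\le\theta r$, then $x\in\Phi_{y,r}(\B_{C\theta})$.} By (S4), a curve \eqref{curve} with parameter $2\theta r$ has speed at most $C\theta$ in the chart.

\item[(S6)] \emph{For $z,z'\in\B$, $\rho(\Phi_{y,r}(z),\Phi_{y,r}(z'))\le Cr|z-z'|^{1/s}$.} By (S4), the velocity of the segment from $z$ to $z'$ is a combination of the $Y_l^{y,r}$ with coefficients $O(|z-z'|)$.

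\item[(S7)] \emph{If $a$ is smooth near $y$, then $r^{-1}(a\circ\Phi_{y,r}-a(y))$ is bounded in $C^\infty(\B)$ as $r\to0$.} This function vanishes at $0$. Its iterated derivatives along the $Y_l^{y,r}$ are bounded, because $Y_l^{y,r}(a\circ\Phi_{y,r})=r^{w_l}(Y_la)\circ\Phi_{y,r}$. By (S4), these control its ordinary derivatives.

\item[(S8)] \emph{In a blow-up with $y_n=y$, every bracket of $\hat V_0,\dots,\hat V_m$ of weight $w>s$ vanishes.} The corresponding bracket of $V_0,\dots,V_m$ can be written $\sum_lb_lY_l$, with $b_l$ smooth. Its rescaled version is $\sum_lr^{w-w_l}(b_l\circ\Phi_{y,r})Y_l^{y,r}$, which tends to $0$.
\end{itemize}

\subsection{A metric with two weights}\label{two}

Theorem \ref{neg} needs only a coarser metric, in which every direction has weight at most two. No bracket condition is required. Let $V=(V_1,\dots,V_m)$ be a matrix of compactly supported smooth fields on $\R^d$. Let $\rho_*(x,y)$ be the infimum of the $r>0$ for which there is a Lipschitz curve $\gamma:[0,1]\to\R^d$ from $x$ to $y$ with
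\begin{equation}\label{curve2}
\gamma'(t)=rV(\gamma(t))a(t)+r^2e(t),\qquad|a(t)|\le1,\quad|e(t)|\le1 .
\end{equation}
Denote its open balls by $B_*(x,r)$, and introduce the convex sets
\[
\mathcal C(x,r)=\{rV(x)a+r^2e:\ a\in\R^m,\ e\in\R^d,\ |a|\le1,\ |e|\le1\}.
\]

\begin{lemma}\label{box}
The function $\rho_*$ is a metric inducing the usual topology. There is a constant $C$ such that, for all $x$ and all $r\le1$,
\[
B_*(x,r)\subset x+C\,\mathcal C(x,r),\qquad x+\mathcal C(x,r)\subset B_*(x,Cr).
\]
Moreover, $|B_*(x,2r)|\le C|B_*(x,r)|$ for $r\le1/2$.
\end{lemma}

\begin{proof}
Take two consecutive curves with parameters $r$ and $r'$, and run them during times $r/(r+r')$ and $r'/(r+r')$. The resulting curve satisfies \eqref{curve2} with parameter $r+r'$. This is the triangle inequality, and symmetry is clear.

A curve \eqref{curve2} with $r\le1$ stays within Euclidean distance $Cr$ of $x$. So $V(\gamma(t))=V(x)+O(r)$, and integration gives the first inclusion. The straight segment from $x$ to $x+rV(x)a+r^2e$ has velocity $rV(\gamma(t))a+O(r^2)$, which gives the second. The two inclusions show that $\rho_*$ is a metric inducing the usual topology. The doubling property follows from them and from $\mathcal C(x,Ar)\subset A^2\,\mathcal C(x,r)$, valid for $A\ge1$.
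\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alberti} G. Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.} 100 (1991).

\bibitem{Balogh} Z. M. Balogh. Size of characteristic sets and functions with prescribed gradient. \emph{J. Reine Angew. Math.} 564 (2003).

\bibitem{BAL} G. Ben Arous and R. L\'eandre. D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale, I and II. \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{BG} R. M. Blumenthal and R. K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem{BG2} R. M. Blumenthal and R. K. Getoor. Dual processes and potential theory. In \emph{Proc. 12th Biennial Seminar of the Canadian Math. Congress}, 1970.

\bibitem{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19 (1969).

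\bibitem{CML} M. Chaleyat-Maurel and J.-F. Le Gall. Green function, capacity and sample path properties for a class of hypoelliptic diffusion processes. \emph{Probab. Theory Related Fields} 83 (1989).

\bibitem{Christ} M. Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.} 60/61 (1990).

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat. Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results. \emph{Ann. H. Lebesgue} 4 (2021).

\bibitem{Fitz} P. J. Fitzsimmons. On the quasi-regularity of semi-Dirichlet forms. \emph{Potential Anal.} 15 (2001).

\bibitem{Forst} G. Forst. The definition of energy in non-symmetric translation invariant Dirichlet spaces. \emph{Math. Ann.} 216 (1975).

\bibitem{FH} P. K. Friz and M. Hairer. \emph{A Course on Rough Paths}, second edition. Springer, 2020.

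\bibitem{HN} W. Hansen and I. Netuka. Hunt's hypothesis (H) and triangle property of the Green function. \emph{Expo. Math.} 34 (2016).

\bibitem{HH} R.-M. Herv\'e and M. Herv\'e. Les fonctions surharmoniques dans l'axiomatique de M. Brelot associ\'ees \`a un op\'erateur elliptique d\'eg\'en\'er\'e. \emph{Ann. Inst. Fourier} 22 (1972).

\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967).

\bibitem{HS1} Z.-C. Hu and W. Sun. Hunt's hypothesis (H) and Getoor's conjecture for L\'evy processes. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{HS2} Z.-C. Hu and W. Sun. Hunt's hypothesis (H) for Markov processes: survey and beyond. \emph{Acta Math. Sin. (Engl. Ser.)} 37 (2021).

\bibitem{Hunt} G. A. Hunt. Markoff processes and potentials, I--III. \emph{Illinois J. Math.} 1 (1957) and 2 (1958).

\bibitem{Kanda} M. Kanda. Two theorems on capacity for Markov processes with stationary independent increments. \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976).

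\bibitem{Landkof} N. S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger. Balls and metrics defined by vector fields I: basic properties. \emph{Acta Math.} 155 (1985).

\bibitem{Sil} M. L. Silverstein. The sector condition implies that semipolar sets are quasi-polar. \emph{Z. Wahrsch. Verw. Gebiete} 41 (1977).

\bibitem{SS} B. Stovall and B. Street. Coordinates adapted to vector fields: canonical coordinates. \emph{Geom. Funct. Anal.} 28 (2018).

\end{thebibliography}

\end{document}
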